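\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,bm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Threshold Saturation Without Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spatial coupling raises the threshold of an iterative system to a value
determined by its potential function. The known proofs require the
recursion to preserve a partial order. This paper shows that no order is
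needed. We study recursions in a Hilbert space in which one update is the
gradient of a smooth convex function and the other is an arbitrary
Lipschitz gradient. If the sections of the coupled chain shrink at a small
geometric rate, then the damped recursion converges geometrically to zero,
from every initial state, up to the potential threshold. The rate loss is
arbitrarily small and the bounds do not depend on the dimension. Some change
to the chain is necessary, because the standard chain fails for a smooth
convex system in the plane. For a second coupling, we prove uniqueness of
the fixed point with no convexity at all.

The main application is survey propagation. For random $K$-SAT and
$q$-coloring, with any $K,q\ge3$, we prove that its threshold on the tapered
chain saturates to the one-step replica-symmetry-breaking threshold. For
large $K$, this is the satisfiability threshold.
\end{abstract}

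\section{Introduction}

Spatially-coupled codes originate in the convolutional low-density
parity-check codes of~\cite{FZ}. Their belief-propagation threshold
approaches the optimal decoding threshold of the underlying ensemble. This
\emph{threshold saturation} was proved for the erasure channel
in~\cite{KRU11} and for binary symmetric-output channels in~\cite{KRU13}.

Yedla, Jian, Nguyen, and Pfister, building on~\cite{TTK}, explained the
effect with a potential function, first for scalar
recursions~\cite{YJNPs} and then for vector recursions~\cite{YJNPv}. Their
method now covers recursions on densities~\cite{KYMP}, nonbinary
codes~\cite{LH}, and MacKay--Neal codes~\cite{Kasai1}. Continuum arguments
appear in~\cite{DJM,KRUwave}.

All of these proofs use a partial order that the recursion preserves. The
order makes the iterates converge, and it allows the chain to be compared
with a one-sided system that has a monotone profile. For Bayes-optimal
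decoding, degradation supplies such an order. However, saturation has also
been seen where no order is known. The main example is survey propagation
(SP) for random constraint satisfaction~\cite{MPZ}. Hassani, Macris, and
Urbanke~\cite{HMU} found, by simulation and by large-degree approximations,
that the coupled SP threshold approaches the predicted satisfiability
threshold. To our knowledge, this has not been proved for the SP equations
themselves at any fixed clause length. These findings raise the question
of whether the potential alone is responsible for saturation.

In this paper, we answer that question. For the standard chain the answer
is no (Theorem~\ref{thm:counter}), since a profile can wind around a hill
of the potential and remain trapped. The answer becomes yes if the section
sizes decay slowly along the chain (Theorem~\ref{thm:main}). A shift of the
profile then multiplies the coupled potential by a constant less than one,
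so no nonzero profile can be stationary. This theorem assumes that one of
the two updates has a convex potential. Theorem~\ref{thm:nonconvex} removes
that assumption too, at the level of fixed points. We then show that the
distributional SP equations satisfy the hypotheses of
Theorem~\ref{thm:main}. This proves the prediction of~\cite{HMU} for
tapered chains (Theorem~\ref{thm:sp}).

Two ingredients have earlier sources. Testing a coupled potential against
a shift is the idea of~\cite{YJNPs,YJNPv}. Exponentially weighted energies,
which scale under translation, were used by Muratov~\cite{Muratov} and
Risler~\cite{Risler} to study fronts in gradient reaction-diffusion
systems. There the weight comes from a moving frame. Here it is built into
the ensemble.

\section{Recursions Without Monotonicity}

\subsection{Notation}

Let $\Hc$ be a real Hilbert space with inner product $\ip{\cdot}{\cdot}$
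and norm $|\cdot|$. A continuous map $f$ on a convex set is the
\emph{gradient} of $F$ if
\[
F(y')-F(y)=\int_0^1\ip{f(y+\theta(y'-y))}{y'-y}\,\dd\theta .
\]
If $f$ is $\kappa$-Lipschitz, then the remainder
\[
D_F(y',y)\triangleq F(y')-F(y)-\ip{f(y)}{y'-y}
\]
satisfies $|D_F(y',y)|\le\frac{\kappa}{2}|y'-y|^2$.

The conjugate of a convex function $G:\Hc\to\R$ is
$G^*(y)\triangleq\sup_x\{\ip xy-G(x)\}$. We use the following standard
facts~\cite{BC}. If $g=\nabla G$ is $\kappa$-Lipschitz, then
$G^*-|\cdot|^2/(2\kappa)$ is convex and lower semicontinuous, and
\begin{equation}\label{eq:fenchel}
G^*(y)+G(x)-\ip xy\ge\frac{|y-g(x)|^2}{2\kappa}.
\end{equation}
The left side of~\eqref{eq:fenchel} vanishes at $y=g(x)$.

\subsection{Single-System Potential}

\begin{definition}\label{def:system}
Let $\Yc\subseteq\Hc$ be a convex set containing $0$, and let
$\kappa_f,\kappa_g>0$ satisfy $\kappa_f\kappa_g\ge1$. The pair $(f,g)$ is a
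\emph{gradient system} if
\begin{enumerate}[i)]
\item $g:\Hc\to\Hc$ is the $\kappa_g$-Lipschitz gradient of a convex
function $G$, and $G^*$ is finite on $\Yc$,
\item $f:\Yc\to\Hc$ is the $\kappa_f$-Lipschitz gradient of a function $F$,
\item $g$ maps the convex hull of $f(\Yc)$ into $\Yc$,
\item $f(0)=g(0)=0$ and $F(0)=G(0)=0$.
\end{enumerate}
Its recursion, with damping $\eta\in(0,1]$, is
\begin{equation}\label{eq:single}
y^{(t+1)}=(1-\eta)\,y^{(t)}+\eta\, g\big(f(y^{(t)})\big).
\end{equation}
The damping is \emph{allowed} if $\eta\le1/(1+\kappa_f\kappa_g)$ or if $F$
is convex.
\end{definition}

\begin{remark}
No order appears in this definition, and $F$ may be nonconvex. Damping does
not change the fixed points. In density evolution, it means that each
message is recomputed with probability $\eta$ in each round. It cannot be
omitted in general, as $g(x)=x$ and $f(y)=-2y$ show.
\end{remark}

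\begin{definition}
The \emph{potential}, the \emph{residual}, and the \emph{energy gap} are
\begin{align*}
U(y)&\triangleq G^*(y)-F(y),\\
\Gamma(y)&\triangleq G^*(y)+G(f(y))-\ip{f(y)}{y},\\
\Delta&\triangleq\min\Big\{\frac1{\kappa_g},\
  \inf_{y\in\Yc\setminus\{0\}}\frac{2U(y)}{|y|^2}\Big\}.
\end{align*}
\end{definition}

At $y=g(x)$, the potential equals $\ip{x}{g(x)}-G(x)-F(g(x))$. This is the
potential of~\cite{YJNPv}, with their diagonal matrix absorbed into the
inner product. The next lemma is the usual descent estimate for the
generalized conditional gradient method (cf.~\cite{BLM}).

\begin{lemma}\label{lem:descent}
Let $y,y'\in\Yc$ and $\hat y=g(f(y))$, and let $\eta$ be allowed. Then
\begin{enumerate}[i)]
\item $\Gamma(y)\ge|\hat y-y|^2/(2\kappa_g)$, and $\Gamma(y)=0$ iff
$\hat y=y$,
\item $U(y)-U(y')\le\Gamma(y)+D_F(y',y)$,
\item $U(y+\eta(\hat y-y))\le U(y)-\eta\,\Gamma(y)$.
\end{enumerate}
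\end{lemma}
\begin{IEEEproof}
Part i) is~\eqref{eq:fenchel} with $x=f(y)$. The same inequality, applied
at $y'$, gives
\[
G^*(y)-G^*(y')+\ip{f(y)}{y'-y}\le\Gamma(y),
\]
with equality at $y'=\hat y$. Adding $D_F(y',y)$ to both sides gives ii).
For iii), put $v=\hat y-y$. Strong convexity gives
\[
G^*(y+\eta v)\le(1-\eta)G^*(y)+\eta G^*(\hat y)
 -\frac{\eta(1-\eta)}{2\kappa_g}|v|^2 .
\]
Hence $U(y+\eta v)-U(y)+\eta\Gamma(y)$ is at most
\[
-D_F(y+\eta v,y)-\frac{\eta(1-\eta)}{2\kappa_g}|v|^2 .
\]
This is nonpositive if $F$ is convex or if
$\eta\kappa_f\le(1-\eta)/\kappa_g$.
\end{IEEEproof}

On a compact domain, the condition $\Delta>0$ follows from the fixed-point
condition of~\cite{YJNPv} and nondegeneracy at zero.

\begin{lemma}\label{lem:gap}
Suppose that $\Yc$ is compact, that $U>0$ at every nonzero fixed point, and
that $|g(f(y))-y|\ge c_0|y|$ near $0$ for some $c_0>0$. Then $\Delta>0$.
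\end{lemma}
\begin{IEEEproof}
The potential attains its minimum, and each minimizer is a fixed point by
Lem.~\ref{lem:descent}. Thus $0$ is the only minimizer. By lower
semicontinuity, $U$ is bounded away from zero outside any neighborhood of
$0$. Near $0$, Lem.~\ref{lem:descent} and $U\ge0$ give
$U(y)\ge\eta\Gamma(y)\ge\eta c_0^2|y|^2/(2\kappa_g)$.
\end{IEEEproof}

\section{Coupled-System Potential}

\subsection{The Tapered Chain}

We keep the uniform coupling window and change the sizes of the sections.

\begin{definition}\label{def:chain}
Fix a width $w\in\mathbb{N}$ and a \emph{taper} $\tau\in(0,1]$. Put
\begin{gather*}
\rho=e^{-\tau/w},\qquad c=\frac1w\sum_{k=0}^{w-1}\rho^k,\qquad
a_k=\frac{\rho^k}{cw},\\
n_i=(1-\rho)\rho^i,\qquad m_j=c\,n_j .
\end{gather*}
The \emph{tapered chain} has a section of $g$-systems of size $n_i$ at each
position $i\ge0$. It has a section of $f$-systems of size $m_j$ at each
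position $j>-w$. For a profile $\y=(y_i)_{i\ge0}$, set $y_i=0$ for $i<0$.
Define
\[
(A\y)_j=\sum_{k=0}^{w-1}a_ky_{j+k},\qquad
(A^*\x)_i=\frac1w\sum_{k=0}^{w-1}x_{i-k}.
\]
With $f$ and $g$ acting position by position, the coupled recursion is
\begin{equation}\label{eq:coupled}
\y^{(t+1)}=(1-\eta)\,\y^{(t)}+\eta\,g\big(A^*f(A\y^{(t)})\big).
\end{equation}
Its state space $\bm{\Yc}$ consists of the profiles with $y_i\in\Yc$ and
$\sum_in_iG^*(y_i)<\infty$.
\end{definition}

The arithmetic-geometric mean inequality gives $e^{-\tau/2}\le c\le1$. The
identity
\begin{equation}\label{eq:balance}
m_ja_k=n_{j+k}/w
\end{equation}
says that both ends of each bundle of edges have the same number of
sockets, so the chain can be realized by a graph. The $g$-sections have
total size $1$, and the $f$-sections have total size
$c\rho^{1-w}\in[1,e^\tau]$. Thus the chain has finite size, and $\tau$
plays the role of the usual rate loss $w/L$.

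Write $\norm{\y}^2=\sum_{i\ge0}n_i|y_i|^2$ and
$\norm{\x}_m^2=\sum_{j>-w}m_j|x_j|^2$. By~\eqref{eq:balance}, $A^*$ is the
adjoint of $A$ for these norms. By~\eqref{eq:balance} and Jensen's
inequality, every convex $\varphi\ge0$ with $\varphi(0)=0$ satisfies
\begin{equation}\label{eq:jensen}
\sum_{j>-w}m_j\,\varphi((A\y)_j)\le\sum_{i\ge0}n_i\,\varphi(y_i).
\end{equation}
In particular, $\norm{A\y}_m\le\norm{\y}$.

It follows that~\eqref{eq:coupled} is itself the recursion of a gradient
system on $\bm{\Yc}$, with the same constants and the same allowed damping.
The functions $G$ and $F$ are replaced by $\sum_in_iG(x_i)$ and
$\sum_jm_jF((A\y)_j)$. Its potential is
\[
U_c(\y)\triangleq\sum_{i\ge0}n_iG^*(y_i)-\sum_{j>-w}m_jF((A\y)_j),
\]
and we write $\Gamma_c$ for its residual. Lem.~\ref{lem:descent}~ii)
becomes
\begin{equation}\label{eq:test}
U_c(\y)-U_c(\y')\le\Gamma_c(\y)+\frac{\kappa_f}{2}\norm{A(\y'-\y)}_m^2 .
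\end{equation}

\begin{lemma}\label{lem:positive}
If $\Delta>0$, then $U_c(\y)\ge\frac\Delta2\norm{\y}^2$ on $\bm{\Yc}$.
\end{lemma}
\begin{IEEEproof}
Let $\varphi=G^*-\frac\Delta2|\cdot|^2$. Since $\Delta\le1/\kappa_g$, this
function is convex and nonnegative. The definition of $\Delta$ gives
$F\le\varphi$ on $\Yc$. Now apply~\eqref{eq:jensen}.
\end{IEEEproof}

\begin{lemma}\label{lem:shift}
Define the shift by $(S\y)_i=y_{i-1}$. For $\y\in\bm{\Yc}$ and
$s\in\mathbb{N}$,
\[
U_c(S^s\y)=\rho^sU_c(\y),\qquad
\norm{A(S^s\y-\y)}_m\le\frac{4s}{w}\norm{\y}.
\]
\end{lemma}
\begin{IEEEproof}
Put $Y_j=(A\y)_j$ and note that $Y_{-w}=0$. Then $(AS\y)_j=Y_{j-1}$. The
shift therefore moves each term of $U_c$ to the next position, which
multiplies its weight by $\rho$. The inserted terms vanish because
$G^*(0)=F(0)=0$. This proves the first claim. Next,
\[
Y_{j-1}-Y_j=a_0y_{j-1}-a_0\rho^wy_{j+w-1}-(1-\rho)Y_j .
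\]
Each of the first two sequences on the right has $\norm{\cdot}_m$-norm at
most $a_0\sqrt c\,\norm{\y}\le e^{1/4}\norm{\y}/w$. The third has norm at
most $\norm{\y}/w$. Since $2e^{1/4}+1<4$, the second claim holds for $s=1$.
The general case follows by telescoping, because
$\norm{S\y}\le\norm{\y}$.
\end{IEEEproof}

\begin{theorem}\label{thm:main}
Let $(f,g)$ be a gradient system and let $\eta$ be allowed.
\begin{enumerate}[i)]
\item Suppose that $\Delta>0$ and $w\ge64\kappa_f/(\tau\Delta)$. Put
$\gamma=\tau^2\Delta/(512\kappa_f)$. Then
\begin{equation}\label{eq:PL}
\Gamma_c(\y)\ge\gamma\,U_c(\y)\quad\text{for all }\y\in\bm{\Yc}.
\end{equation}
The only fixed point of~\eqref{eq:coupled} in $\bm{\Yc}$ is $\bm0$, and
every trajectory in $\bm{\Yc}$ satisfies
\[
\norm{\y^{(t)}}^2\le\frac2\Delta(1-\eta\gamma)^t\,U_c(\y^{(0)}).
\]
\item Suppose that $U(y)<0$ for some $y\in\Yc$ and that
$\tau<|U(y)|/(2\kappa_f|y|^2)$. Then, for every $w$, the trajectory started
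from the constant profile $y$ stays bounded away from $\bm0$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
For i), let $s=\lfloor w\tau\Delta/(64\kappa_f)\rfloor\ge1$ and
$\sigma=s/w$. Then
\[
\frac{\tau\Delta}{128\kappa_f}\le\sigma\le\frac{\tau\Delta}{64\kappa_f}\le1 .
\]
Take $\y'=S^s\y$ in~\eqref{eq:test}. Lemmas~\ref{lem:shift}
and~\ref{lem:positive} give
\begin{align*}
(1-e^{-\tau\sigma})U_c(\y)
&\le\Gamma_c(\y)+8\kappa_f\sigma^2\norm{\y}^2\\
&\le\Gamma_c(\y)+\frac{16\kappa_f\sigma^2}{\Delta}U_c(\y)\\
&\le\Gamma_c(\y)+\frac{\tau\sigma}{4}U_c(\y).
\end{align*}
Since $1-e^{-\tau\sigma}\ge\tau\sigma/2$, we obtain
$\Gamma_c\ge\tau\sigma U_c/4\ge\gamma U_c$. By
Lem.~\ref{lem:descent}~iii), each iteration multiplies $U_c$ by at most
$1-\eta\gamma$. Lem.~\ref{lem:positive} then gives the remaining claims.

For ii), let $\y$ be the constant profile. We have $(A\y)_j=y$ for $j\ge0$,
and these positions have total size $c$. For $j<0$, we have
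$|F((A\y)_j)|\le\kappa_f|y|^2/2$, and these positions have total size at
most $e^\tau-c$. Hence
\begin{align*}
U_c(\y)&\le U(y)+\tfrac{\kappa_f}2|y|^2\big[(1-c)+(e^\tau-c)\big]\\
&\le U(y)+2\tau\kappa_f|y|^2<0 .
\end{align*}
The potential never increases along the trajectory, and
$U_c\ge-\frac{\kappa_f}2\norm{\cdot}^2$. So the norm stays bounded below.
\end{IEEEproof}

\begin{remark}
The two parts leave out only the marginal case where $U\ge0$ and
$\Delta=0$. Inequality~\eqref{eq:PL} is a global Polyak--{\L}ojasiewicz
inequality. It holds however many local minima $U$ has. Any update rule
that lowers $U_c$ by a fixed fraction of $\Gamma_c$ therefore converges
geometrically as well.
\end{remark}

\subsection{Failure of the Standard Chain}

When $g$ is the identity, the fixed points of the standard
chain~\cite{KRU11,YJNPv} are the solutions of
\begin{equation}\label{eq:standard}
Y_j=\frac1w\sum_{k=0}^{w-1}y_{j+k},\qquad
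y_i=\frac1w\sum_{k=0}^{w-1}x_{i-k},
\end{equation}
with $x_j=f(Y_j)$ for $|j|\le L$ and $x_j=0$ otherwise.

\begin{theorem}\label{thm:counter}
There is a gradient system in $\R^2$ with $g$ the identity, $F$ smooth and
convex, and $\Delta>0$, and there are constants $C,\beta>0$, with the
following property. For all $w\ge64$ and $L\ge Cw$, the standard chain has
a fixed point with $\sum_i|y_i|^2\ge\beta L$.
\end{theorem}
\begin{IEEEproof}
\emph{The system.} Let $\Yc=\{|y|\le2\}$ and $p=(1,0)$. Choose a smooth
$V\ge0$ that is supported in $|y-p|\le\frac12$ and equals a constant $v>0$
on $|y-p|\le\frac14$. Scale it so that $V\le\frac18$,
$|\nabla V|\le\frac12$, and $\norm{\nabla^2V}\le1$. Then $|y|^2/2-V$ is
convex and nonnegative. For $\delta\in(0,\frac12]$, let $\chi$ be a smooth
convex function with $\chi=0$ on $(-\infty,\delta/2]$ and $\chi'=1$ on
$[\delta,\infty)$. Put
\[
F(y)=(1-\delta)\,\chi\big(|y|^2/2-V(y)\big).
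\]
Then $F$ is convex, $f$ maps $\Yc$ into itself, and $f(y)=0$ for
$|y|\le\sqrt\delta$. Since $r-\delta\le\chi(r)\le r$ for $r\ge0$,
\begin{equation}\label{eq:Ubounds}
\tfrac\delta2|y|^2+\tfrac12V(y)\le U(y)\le V(y)+3\delta .
\end{equation}
In particular, $\Delta>0$.

\emph{A fixed point on a ring.} Consider~\eqref{eq:standard} on a ring of
$N=4Mw$ positions, with $x_j=f(Y_j)$ everywhere. This is a gradient system
with convex $F$, and its potential is
\[
E=\sum_j\Big[U(Y_j)+\frac1{2w}\sum_{k=0}^{w-1}|y_{j+k}-Y_j|^2\Big].
\]
Every profile has $|Y_{j+1}-Y_j|\le4/w$. If $|Y_j-p|\le\frac18$ for some
$j$, then $V(Y_{j'})=v$ at no fewer than $w/32$ positions, and so
$E\ge vw/64$. Put $b=v/128$. On the set $\{E\le bw\}$, the closed polygon
through the $Y_j$ avoids $p$, and its winding number about $p$ is locally
constant.

Let $T\ge13$ be an integer, and take $4M\ge T+1$. Consider the profile that
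travels once around the circle $|y-p|=1$ in $Tw$ equal steps, starting at
$0$, and is $0$ elsewhere. Each $Y_j$ is within $2\pi/T<\frac12$ of every
entry in its window. Thus the winding number is one, $V(Y_j)=0$, and
\[
E\le(T+1)\,w\,(2\pi^2/T^2+3\delta).
\]
Choose $T$ large and then $\delta$ small, so that this is at most $bw$.

Now minimize $E$ over the nonempty compact set of profiles with $E\le bw$
and winding number one. The minimizer is a fixed point. Otherwise, by
Lem.~\ref{lem:descent}, a short damped step would lower $E$ and stay in the
set. Since the polygon winds around $p$, some $|Y_j|\ge1$. Hence
$|Y_{j'}|\ge\frac12$ at no fewer than $w/8$ positions, and
$\sum_i|y_i|^2\ge\sum_j|Y_j|^2\ge w/32$.

\emph{Cutting the ring.} If $x_j\ne0$, then $|Y_j|>\sqrt\delta$.
By~\eqref{eq:Ubounds}, the positions within distance $\sqrt\delta\,w/8$ of
$j$ then contribute at least $\delta^{5/2}w/64$ to $E$. Fix
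$M>64b\delta^{-5/2}$. If every arc of $2w$ positions contained a nonzero
$x_j$, we would find $M$ disjoint contributions of this kind, contradicting
$E\le bw$. So $\x$ vanishes on some arc of $2w$ positions.

Extend $\x$ periodically to $\mathbb{Z}$. Keep $\lfloor(2L+1)/N\rfloor$
consecutive periods, cut at these arcs and placed inside $[-L,L]$, and set
the other entries to zero. The equation for $x_j$ involves only $2w-1$
consecutive entries, so it cannot see both sides of such an arc. Since
$f(0)=0$, the result is a fixed point of the standard chain. The claim
follows with $C=4M$ and $\beta=1/(128M)$.
\end{IEEEproof}

\subsection{Systems With No Convexity}

For uniqueness of the fixed point, even the convexity of $G$ can be
dropped. Consider the equations, for $1\le i\le L$,
\begin{equation}\label{eq:geom}
\begin{aligned}
X_i&=(1-\tfrac1w)X_{i-1}+\tfrac1wf(Y_i),\\
Y_i&=(1-\tfrac1w)Y_{i+1}+\tfrac1wg(X_i),
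\end{aligned}
\end{equation}
with $X_0=0$ and $Y_{L+1}=g(X_L)$. They describe the fixed points of a
chain with the geometric window $\frac1w(1-\frac1w)^k$. All sections have
equal size, except that the last $g$-section absorbs the tail of the window
and is $w$ times as large. The relative overhead is $(w-1)/L$.

The proof uses a nearly conserved quantity. It is related to the spatial
integration identities of~\cite{DJM,KRUwave,Kasai2}, which were applied to
monotone systems.

\begin{theorem}\label{thm:nonconvex}
Let $\Xc,\Yc\subseteq\Hc$ be convex sets containing $0$. Let
$f:\Yc\to\Xc$ and $g:\Xc\to\Yc$ be $\kappa$-Lipschitz gradients of $F$ and
$G$, where $\kappa\ge1$ and all four functions vanish at $0$. Suppose that
$F\ge0$ and, for some $\delta>0$,
\[
\ip{x}{g(x)}-G(x)-F(g(x))\ge\delta|x|^2\quad\text{on }\Xc .
\]
If $L=Tw$ and $w>\max\{6\kappa,\,32\kappa^5Te^{8\kappa T}/\delta\}$,
then~\eqref{eq:geom} has only the zero solution with $X_i\in\Xc$ and
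$Y_i\in\Yc$.
\end{theorem}
\begin{IEEEproof}
Put $u_i=X_i-X_{i-1}$ and $v_i=Y_{i+1}-Y_i$. Then~\eqref{eq:geom} reads
\begin{equation}\label{eq:ham}
(w-1)u_i=f(Y_i)-X_i,\quad (w-1)v_i=Y_i-g(X_i).
\end{equation}
Let $h_i=\ip{X_i}{Y_{i+1}}-G(X_i)-F(Y_{i+1})$. Direct expansion gives
\begin{multline*}
h_i-h_{i-1}=\ip{u_i}{Y_i-g(X_i)}+\ip{X_i-f(Y_i)}{v_i}\\
+D_G(X_{i-1},X_i)-D_F(Y_{i+1},Y_i).
\end{multline*}
The two inner products cancel by~\eqref{eq:ham}. Thus
$h_i-h_{i-1}\le\kappa e_i^2/2$, where $e_i=|u_i|+|v_i|$.

Let $r_i=|X_i|+|Y_{i+1}|$. By~\eqref{eq:ham},
$(w-1)e_i\le2\kappa(r_i+e_i)$, and so $e_i\le4\kappa r_i/w$. Since
$r_{i-1}\le r_i+e_i$ and $r_L\le2\kappa|X_L|$, we get
$r_i\le2\kappa e^{4\kappa T}|X_L|$ for all $i$.

At the two ends, $h_0=-F(Y_1)\le0$ and $h_L\ge\delta|X_L|^2$. Therefore
\[
\delta|X_L|^2\le h_L-h_0\le\frac{32\kappa^5Te^{8\kappa T}}{w}|X_L|^2 .
\]
This forces $X_L=0$, and then every $r_i$ is zero.
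\end{IEEEproof}

\section{Applications}

\subsection{Survey Propagation}

We treat the two models studied in~\cite{HMU}. In both, each constraint
involves $K$ variables and the variable degrees are Poisson with mean $d$.
A variable receives a Poisson$(d)$ number of independent surveys $z_a$.
From them it computes the probability $Z$ that there is no contradiction,
and an outgoing survey $\xi$. A constraint sends the product of $K-1$
incoming surveys.

\emph{Random $K$-SAT.} Here $K\ge3$, the clause density is $\alpha=d/K$,
and the surveys lie in $I=[0,1)$. Each incoming survey has an independent
fair sign. Let $\Pi_\pm$ be the product of $1-z_a$ over the surveys of sign
$\pm$. Then
\[
Z=\Pi_++\Pi_--\Pi_+\Pi_-,\qquad \xi=\Pi_+(1-\Pi_-)/Z .
\]
The output increases in some inputs and decreases in others.

\emph{Random $q$-coloring.} Here $q\ge3$ and $K=2$. We divide the usual
surveys by $\sqrt q$, so that they lie in $I=[0,q^{-1/2}]$. Neighbor $a$
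independently forbids a uniformly random color with probability
$\sqrt q\,z_a$. Let $Z$ be the probability that some color remains. Given
this event, let $p_r$ be the probability that exactly $r$ colors remain.
Then $\xi=p_1/\sqrt q$.

Let $\Yc$ be the set of laws on $I$ with $\E[-\log(1-z)]<\infty$. Identify
each law with its moments $y_\ell=\E z^\ell$, $\ell\ge1$, viewed in the
Hilbert space with
\[
\ip xy=\sum_{\ell\ge1}\frac{x_\ell y_\ell}{\ell}.
\]
The trivial law $\delta_0$ is the zero vector. For independent $\xi\sim x$
and $z\sim y$, we have $\ip xy=\E[-\log(1-\xi z)]$.

Let $f(y)$ be the law of $\xi$ when the inputs have law $y$, and put
$F(y)=-\frac1d\E\log Z$. The constraint update is
$g(x)_\ell=x_\ell^{K-1}$. We extend it to $\Hc$ by first clipping each
$x_\ell$ to $[0,1]$. It is then the $(K-1)$-Lipschitz gradient of a convex
function $G$, and
\[
G^*(y)=\frac{K-1}{K}\sum_{\ell\ge1}\frac{y_\ell^{K/(K-1)}}{\ell}
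\quad\text{on }\Yc .
\]
For independent $\xi_1,\dots,\xi_K$ with law $x$, it follows that
\[
d\,U(g(x))=\E\log Z-\tfrac{d(K-1)}{K}\,\E\log(1-\xi_1\cdots\xi_K).
\]
This is the \emph{complexity} of the one-step replica-symmetry-breaking
(1RSB) theory~\cite{MPZ,MMZ}.

\begin{definition}
The \emph{1RSB threshold}, in variational form, is
$d^*\triangleq\sup\{d\mid U\ge0\text{ on }\Yc\}$.
\end{definition}

The main difficulty is that $\log Z$ is singular for $K$-SAT when surveys
approach $1$. The next lemma shows that the moment norm absorbs this
singularity. It is a real form of the Grunsky--Lebedev area inequalities
for univalent functions~\cite{Pom}, and we give a direct proof.

\begin{lemma}\label{lem:area}
Let $P(z,z')$ be affine in each variable and positive on $(-1,1)^2$. If
each of $\nu,\nu'$ is a difference of two laws in $\Yc$, then
\[
\Big|\iint\log P(z,z')\,\nu(\dd z)\,\nu'(\dd z')\Big|\le|\nu|\,|\nu'| ,
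\]
where $|\cdot|$ is the moment norm.
\end{lemma}
\begin{IEEEproof}
Both measures have total mass zero, so functions of one variable integrate
to zero. Let $\phi,\phi'$ be positive functions with integrable logarithms.
Frullani's formula $-\log x=\int_0^\infty(e^{-rx}-e^{-r})\,\dd r/r$, whose
integrand has constant sign, gives
\begin{multline}\label{eq:frullani}
-\iint\log\big(\phi(z)+\phi'(z')\big)\,\nu(\dd z)\,\nu'(\dd z')\\
=\int_0^\infty\nu(e^{-r\phi})\,\nu'(e^{-r\phi'})\,\frac{\dd r}{r}.
\end{multline}
Write $J_\nu(\phi)$ for this quantity when $\nu'=\nu$ and $\phi'=\phi$. The
left side shows that $J_\nu$ is unchanged when $\phi$ is scaled or replaced
by $1/\phi$. The right side shows that $J_\nu$ does not increase when a
nonnegative constant is added to $\phi$.

Put $s=(1+z)/(1-z)$ and define $s'$ likewise. The logarithm of $s$ is
integrable by the definition of $\Yc$. Since
\[
s+s'=\frac{2(1-zz')}{(1-z)(1-z')},
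\]
we have $J_\nu(s)=|\nu|^2$. Now let $\phi=(c_0+c_1s)/(c_2+c_3s)$ be
positive, with all $c_i\ge0$. If $c_1c_2>c_0c_3$, then
\[
\phi=\frac{c_0}{c_2}+\frac{c_1c_2-c_0c_3}{c_2}\cdot\frac1{c_3+c_2/s}
\]
is obtained from $s$ by the three operations above. If $c_1c_2<c_0c_3$, the
same is true of $1/\phi$. In the remaining case $\phi$ is constant. Thus
$J_\nu(\phi)\le|\nu|^2$ in all cases.

Finally, interpolation from the four corners of the square gives
\[
P=\tfrac14(1-z)(1-z')\big[(c_0+c_1s')+s\,(c_2+c_3s')\big],
\]
where the $c_i\ge0$ are the values $P(\pm1,\pm1)$. If either inner bracket
is identically zero, then $\log P$ is a sum of functions of one variable
and the integral is zero. Otherwise, $\log P$ differs from
$\log(s+\phi(z'))$ by such a sum. Apply the Cauchy--Schwarz inequality
to~\eqref{eq:frullani}.
\end{IEEEproof}

\begin{lemma}\label{lem:spsystem}
In both models, $(f,g)$ is a gradient system with $\kappa_g=K-1$ and
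$\kappa_f=\max\{d,1\}$.
\end{lemma}
\begin{IEEEproof}
For $K$-SAT, $1-\xi=\Pi_-/Z\ge\Pi_-$, so $f(\Yc)\subseteq\Yc$. For
coloring, this inclusion is immediate. Also $g(\Yc)\subseteq\Yc$. It
remains to check condition ii) of Def.~\ref{def:system}.

Let $\omega$ be the Poisson collection of inputs, drawn with law
$y^\theta=y+\theta\nu$, where $\nu=y'-y$. Write $\omega+z$ for $\omega$
with one more input $z$, which has a fair sign in the case of $K$-SAT. We
use the formula
\[
\frac{\dd}{\dd\theta}\E\Phi(\omega)
=d\;\E\int\Phi(\omega+z)\,\nu(\dd z).
\]
It follows by conditioning on the number of inputs and differentiating term
by term. The bound $0\le-\log Z\le-\sum_a\log(1-z_a)$, valid in both
models, justifies this in the two uses below.

One more input multiplies $Z$ by $1-\tilde\xi z$, where $\tilde\xi$ has the
law of $\xi$. Hence $\frac{\dd}{\dd\theta}F(y^\theta)=\ip{f(y^\theta)}\nu$.
Likewise, if $\nu'$ is a difference of laws in $\Yc$, then
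$\ip{f(y^\theta)}{\nu'}=-\E\int\log Z(\omega+z')\,\nu'(\dd z')$.
Differentiating this gives
\[
\frac{\dd}{\dd\theta}\ip{f(y^\theta)}{\nu'}
=-d\;\E\!\iint\!\log Z(\omega+z+z')\,\dd\nu\,\dd\nu' .
\]

Given $\omega$ and the signs, $Z(\omega+z+z')$ is affine in each of $z$ and
$z'$. We check that it is positive on $(-1,1)^2$. For $K$-SAT, up to
exchanging the signs, it is one of
\begin{gather*}
\Pi_-+\Pi_+(1-\Pi_-)(1-z)(1-z'),\\
1-\big(1-\Pi_+(1-z)\big)\big(1-\Pi_-(1-z')\big).
\end{gather*}
The first is clearly positive. In the second, both large brackets lie in
$(-1,1)$. For coloring, it is $Z(\omega)$ times
\[
p_1\Big(1-\frac z{\sqrt q}\Big)\Big(1-\frac{z'}{\sqrt q}\Big)
+p_2\Big(1-\frac{2zz'}q\Big)+(1-p_1-p_2),
\]
which is also positive. Lem.~\ref{lem:area} now gives
\[
|\ip{f(y')-f(y)}{\nu'}|\le d\,|y'-y|\,|\nu'| .
\]
Taking $\nu'=f(y')-f(y)$ shows that $f$ is $d$-Lipschitz.
\end{IEEEproof}

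\begin{lemma}\label{lem:spgap}
If $d<d^*$, then
\[
\Delta\ge\frac{1-(d/d^*)^{1/(K-1)}}{K-1}.
\]
\end{lemma}
\begin{IEEEproof}
Choose $d'>d$ at which $U\ge0$, and put $\lambda=d/d'$. The vector
$\lambda y$ is the law obtained by mixing $y$ with $\delta_0$, and zero
surveys have no effect on $Z$. Indicating the degree by a subscript,
Poisson thinning gives
\[
F_d(y)=\frac{F_{d'}(\lambda y)}\lambda\le\frac{G^*(\lambda y)}\lambda
=\lambda^{1/(K-1)}G^*(y).
\]
Since $G^*(y)\ge|y|^2/(2(K-1))$, the claim follows by letting
$d'\to d^*$.
\end{IEEEproof}

The \emph{tapered ensemble} of size $N$ has $\lfloor Nm_j\rfloor$ variables
at position $j$ and $\lfloor Nn_id/K\rfloor$ constraints at position $i$,
up to a cutoff that grows slowly with $N$. Each edge of a constraint at $i$
picks a uniform position in $\{i-w+1,\dots,i\}$, and then a uniform
variable there. By~\eqref{eq:balance}, a variable at $j$ meets an
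asymptotically Poisson$(da_k)$ number of constraints at each position
$j+k\ge0$. Away from the boundary, the local structure is thus that of the
uncoupled model. The overall constraint density is asymptotically between
$e^{-\tau}d/K$ and $d/K$.

Initialize the constraint-to-variable surveys independently, and recompute
each with probability $\eta=1/(1+\kappa_f\kappa_g)$ per round. The density
evolution of this algorithm is~\eqref{eq:coupled}. Let
$d_{\mathrm{SP}}(w,\tau)$ be the supremum of the degrees below
which~\eqref{eq:coupled} converges to $\bm0$ from every profile in
$\bm{\Yc}$.

\begin{theorem}\label{thm:sp}
Consider random $K$-SAT with any $K\ge3$, or random $q$-coloring with any
$q\ge3$. Let $d<d^*$, $\tau\in(0,1]$, and
\[
w\ge\frac{64(K-1)\max\{d,1\}}{\tau\,\big(1-(d/d^*)^{1/(K-1)}\big)} .
\]
Then the coupled SP equations have only the trivial solution in
$\bm{\Yc}$, and density evolution converges to it geometrically from every
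profile in $\bm{\Yc}$. Moreover,
\[
\lim_{\tau\to0}\liminf_{w\to\infty}d_{\mathrm{SP}}(w,\tau)
=\lim_{\tau\to0}\limsup_{w\to\infty}d_{\mathrm{SP}}(w,\tau)=d^* .
\]
\end{theorem}
\begin{IEEEproof}
The first claim follows from Lemmas~\ref{lem:spsystem} and~\ref{lem:spgap}
and Theorem~\ref{thm:main}~i). The bound on $w$ increases with $d$, so
$\liminf_wd_{\mathrm{SP}}\ge d^*$ for every $\tau$. If $d>d^*$, then $U$ is
negative somewhere. Theorem~\ref{thm:main}~ii) then gives
$d_{\mathrm{SP}}\le d$ for all small $\tau$ and all $w$.
\end{IEEEproof}

\subsection{Comparison With the Satisfiability Threshold}

For coloring, $d^*$ is exactly the threshold $d_q^*$ of Ayre, Coja-Oghlan,
and Greenhill~\cite{ACG}. They prove that, for $d>d_q^*$, the random graph
$G(n,d/n)$ is not $q$-colorable with high probability. Hence
Theorem~\ref{thm:sp} covers the whole colorable phase.

For $K$-SAT, the corresponding bound comes from
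interpolation~\cite{FL,PT,AM}; see~\cite{AV} for a recent version. We
include the short argument because our trial laws need not have the form
$g(x)$.

\begin{lemma}[cf.~\cite{FL,PT,AM}]\label{lem:interp}
If $K\alpha>d^*$, then a random $K$-SAT formula with $n$ variables and
Poisson$(\alpha n)$ clauses is unsatisfiable with high probability.
\end{lemma}
\begin{IEEEproof}
Let $d=K\alpha$ and choose $y\in\Yc$ with $U(y)<0$. For $\theta\in[0,1]$,
draw Poisson$(\theta\alpha n)$ random $K$-clauses and
Poisson$((1-\theta)dn)$ random unit clauses. Give each unit clause an
independent survey $z\sim y$, and activate it with probability $z$. Let $M$
be the least possible number of violated $K$-clauses and active unit
clauses. Put
\[
\psi(\theta)=\tfrac1n\E\log\E_{\mathrm{act}}e^{-\beta M},
\]
where $\E_{\mathrm{act}}$ averages over the activations.

A new clause raises $M$ by one if each of its literals is false in all
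minimizers. Otherwise it leaves $M$ unchanged. Draw $\ell$ independent
activations from the law tilted by $e^{-\beta M}$. Let $R_\ell$ be the
fraction of literals that are false in all minimizers for all $\ell$ of
them. Expanding the logarithm gives
\[
\psi'(\theta)=d\sum_{\ell\ge1}\frac{(1-e^{-\beta})^\ell}{\ell}\,
\E\Big[y_\ell R_\ell-\frac{R_\ell^K}{K}\Big]\le d\,G^*(y),
\]
where the last step is Young's inequality.

At $\theta=0$ the variables are independent. So $\psi(0)$ does not depend
on $n$, and it decreases to $\E\log Z=-dF(y)$ as $\beta\to\infty$. For a
large fixed $\beta$, the formula at $\theta=1$ therefore has
$-\beta\,\E M/n=\psi(1)\le dU(y)/2<0$. One clause changes $M$ by at most
one, so $\operatorname{Var}M\le\alpha n$. Thus $M>0$ with high probability.
\end{IEEEproof}

\begin{corollary}
For every $K\ge3$, the limiting SP threshold $d^*/K$ of the tapered chain
is at least every density at which random $K$-SAT is satisfiable with
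nonvanishing probability. For all sufficiently large $K$, it equals the
satisfiability threshold $\alpha_{\mathrm{sat}}$.
\end{corollary}
\begin{IEEEproof}
The first claim is Lem.~\ref{lem:interp}. For large $K$, Ding, Sly, and
Sun~\cite[Thm.~1 and Sec.~1.6]{DSS} prove that $\alpha_{\mathrm{sat}}$
exists. They also prove that it is the zero of the complexity evaluated at
a certain SP fixed point, and that this complexity is strictly decreasing
in $\alpha$ near $\alpha_{\mathrm{sat}}$. Hence the complexity is negative
just above $\alpha_{\mathrm{sat}}$. By monotone convergence, it remains
negative when the surveys are truncated just below $1$, and the truncated
law lies in $\Yc$. Thus $d^*/K\le\alpha_{\mathrm{sat}}$.
\end{IEEEproof}

\begin{remark}
Without coupling, nontrivial SP fixed points are found numerically at
$\alpha\approx3.93$ for $K=3$, while the predicted satisfiability threshold
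is $4.267$~\cite{MMZ}. For large $K$, they are predicted to appear at
densities of order $2^K\log K/K$, while
$\alpha_{\mathrm{sat}}\sim2^K\log2$. Theorem~\ref{thm:sp} concerns the SP
equations. It does not by itself give an algorithm that finds a satisfying
assignment.
\end{remark}

\subsection{Chains of Mean-Field Models}

Saturation for the Curie--Weiss chain was studied in~\cite{HMUcw}. Consider
instead spins with any finite number of states and an arbitrary twice
continuously differentiable interaction $W$ on the probability simplex. The
free energy is $\sum_k\mu_k\log\mu_k-W(\mu)$. Suppose that it has a unique
minimizer $p$, with positive definite Hessian along the simplex. For
$y=\mu-p$, put
\begin{align*}
G(x)&=\log\textstyle\sum_kp_ke^{x_k}-\ip px,\\
F(y)&=W(p+y)-W(p)-\ip{\nabla W(p)}{y}.
\end{align*}
This is a gradient system, and $G^*(y)$ is the relative entropy of $p+y$
with respect to $p$. The stationarity of $p$ shows that $U$ is the excess
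free energy, so $\Delta>0$. The recursion~\eqref{eq:single} is the
mean-field heat-bath update in which a fraction $\eta$ of the spins is
resampled in each round.

\begin{corollary}
For any such interaction and any $\tau\in(0,1]$, the tapered chain with its
boundary fixed at $p$ has no metastable state once $w$ is large. Its damped
mean-field dynamics converges geometrically to $p$ from every initial
profile.
\end{corollary}

\section{Conclusions}

Threshold saturation does not require an order-preserving recursion,
provided that the chain is designed for the purpose. The standard chain can
trap a profile that winds around the potential landscape. An arbitrarily
small taper removes all such traps and gives geometric convergence in any
dimension. This yields threshold saturation for survey propagation on
tapered random $K$-SAT and coloring ensembles.

Two questions remain open. The first is whether SP also saturates on the
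chain with equal sections simulated in~\cite{HMU}. By
Theorem~\ref{thm:counter}, a proof must use more than the hypotheses of
Theorem~\ref{thm:main}. The second is whether a natural iteration reaches
the unique fixed point of Theorem~\ref{thm:nonconvex} when neither $F$ nor
$G$ is convex.

\end{document}
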